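# Vertex modules and the full loop space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The $\mathcal D$-modules on a smooth affine variety $X$ are the modules over one ring. Chiral differential operators (CDO) are vertex algebras which ought to play the role of this ring for the loop space $LX$, the ind-scheme of maps $\operatorname{Spec}k((t))\to X$. Beilinson and Drinfeld proposed their modules as a substitute for $\mathcal D$-modules on $LX$, see [AG, 0.2]. Arkhipov and Gaitsgory [AG] compared the substitute with actual $\mathcal D$-modules when $X$ is an affine space or a group. For other varieties the identification is used as a guiding principle, for instance in [CCG], but we know of no proof.

Kapranov and Vasserot [KV1] worked on the formal neighborhood $\mathcal LX$ of the space of arcs in $LX$. They defined $\mathcal D$-modules on it by finite-dimensional approximation, and attached to each a semi-infinite de Rham complex. By their Theorems 6.2.4 and 6.3.1, the $\delta$-module of the arcs gives the chiral de Rham complex $\Omega^{ch}$ of [MSV], and $\mathcal D$-modules pulled back from $X$ give $\Omega^{ch}$-modules.

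We prove that their functor extends to loops with arbitrary poles and becomes an equivalence there. For every smooth affine $X$ in characteristic zero, Theorem 5.1.1 gives a canonical equivalence
$$DR:\ \{\mathcal D\text{-modules on }LX\}\ \xrightarrow{\ \sim\ }\ \{\Omega^{ch}(X)\text{-modules}\}.$$
No grading, integrability or support condition is imposed on either side. We then treat every CDO $\mathcal D^{ch}$ on $X$. Theorem 5.3.1 gives a flat connection $\nabla$ on the determinantal gerbe of $LX$ and an equivalence
$$\{\mathcal D\text{-modules on }LX\text{ twisted by }(\mathrm{Det},\nabla)\}\ \simeq\ \{\mathcal D^{ch}\text{-modules}\}.$$
This justifies the proposal of Beilinson and Drinfeld in general. The theorem also covers CDO with fermions in an arbitrary vector bundle. For non-affine $X$ we describe all $\mathcal D$-modules on $\mathcal LX$ (Corollary 5.2.2). The classifications in [ACM] and [Ch] concern smaller classes of modules, which correspond to twisted $\mathcal D$-modules on $X$ itself. The relation between CDO and the determinantal gerbe of $\mathcal LX$ was found in [KV4].

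The difficulty is that the loop spaces of the members of an open covering of $X$ do not form an open covering of $LX$. So coordinates on $X$, in which CDO are usually written, are of no use. Coordinates on $LX$ exist only étale locally, and they bear no relation to the Laurent coefficients of fields.

We therefore compare both sides with a third kind of object: a module over the Clifford algebra of $TLX\oplus T^*LX$, with one odd operator $Q$. In coordinates on $LX$ such an object is the de Rham complex of a $\mathcal D$-module (§3). In terms of fields, $Q$ recovers the action of the bosons from that of the fermions (§4).

Several ingredients are borrowed. The charts of §2 are a version of Drinfeld's theorem that $LX$ is Tate-smooth [D, Theorem 6.3]. We prove the form we need. Drinfeld also observed that the $\mathcal D$-modules and de Rham complexes of [KV1] make sense on such ind-schemes. The operator $Q$ is an analog of the generating operators of [AX], and the de Rham differential is used to rigidify $\Omega^{ch}$ in [BD1, 3.9]. Our results concern abelian categories of modules at one point of a curve. We do not discuss their factorization.

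## 2. Charts on the loop space

**(2.1) Patches and tangent vectors.** Let $k$ be a field of characteristic zero. Let $X=\operatorname{Spec}A\subset\mathbb A^n$ be smooth, connected and of positive dimension. Write $T$ and $\Omega$ for its modules of vector fields and 1-forms. We have $LX(K)=X(K((t)))$. The functor $L$ preserves formal smoothness and formal étaleness, both understood with respect to nilpotent ideals.

Let $y_{a,j}$ be the coefficient of $t^j$ in the $a$-th coordinate of a loop. Let $Z_N\subset LX$ be the scheme on which the $y_{a,j}$, $j<-N$, vanish, and $\mathcal Y_N$ the ind-scheme on which they are nilpotent. Thus $Z_0$ is the scheme of arcs and $\mathcal Y_0=\mathcal LX$.

A *patch* of level $N$ is an affine étale morphism $\mathcal Y\to\mathcal Y_N$. It is determined by its *core* $Z$, the preimage of $Z_N$. The ring $R=\mathcal O(\mathcal Y)$ is the limit of its quotients by open ideals $I$. A basis of these is formed by the *standard* ideals, topologically generated by powers of the $y_{a,j}$, $j<-N$, almost all exponents being 1. For $R=\mathcal O(LX)$ the standard ideals are those of the $Z_N$.

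In both cases put $R\{t\}=\varprojlim\,(R/I)((t))$. The universal loop makes it an $A$-algebra. For a finitely generated projective $A$-module $E$ put $E_R=E\otimes_AR\{t\}$. The residue identifies $E^*_R$ with the continuous dual of $E_R$. Points over the dual numbers identify $T_R$ with the continuous derivations of $R$.

**(2.1.1) Lemma.** *The sets $\{\xi:\ \xi(I')\subset I,\ \xi(f_1),\dots,\xi(f_s)\in I\}$, for open ideals $I'\subset I$ and $f_1,\dots,f_s\in R$, form a basis of neighborhoods of zero in $T_R$.*

*Proof:* A basic neighborhood is given by the conditions $\xi(y_{a,j})\in I$ for $j<j_0$. It contains a set of the stated form. Conversely, take $j_0\ge0$. A derivation satisfying these conditions induces a derivation $R/I'\to R/I$ for each standard $I'\subset I$. Each $df_i$ is a finite combination of the $dy_{a,j}$ over $R/I'$, so it suffices to increase $j_0$. ∎

In particular, we have a continuous differential $d:R\to\Omega_R$.

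**(2.2) Frames.** A *frame* of $E_R$ is a topological $R$-linear isomorphism with $R\{t\}$. It is not required to commute with $t$. The spectral argument in the next proof is taken from [D, Theorems 3.4 and 3.7].

**(2.2.1) Lemma.** *Let $s\in LX(K)$ and $F=E\otimes_AK((t))$, with $E\ne0$.*

*(a) If $K$ is finitely generated, then $F$ has a frame étale locally on $\operatorname{Spec}K$.*

*(b) Any frame of $F$ modulo a nilpotent ideal of $K$ lifts to a frame of $F$.*

*Proof:* (a) Write $F$ as the image of an idempotent matrix $\varepsilon$ over $K((t))$. Let $\varpi$ be the projection onto Taylor series and $a=\varepsilon\varpi|_F$. The operator $a^2(1-a)^2$ factors through $(1-\varpi)\varepsilon\varpi$, whose image is finitely generated. Hence $g(a)=0$ for a monic polynomial $g$ over $K$.

Étale locally, $g=g_0g_1$ with coprime factors such that $g_0(1)$ and $g_1(0)$ are invertible. Accordingly $F=F_0\oplus F_1$, with $1-a$ invertible on $F_0$ and $a$ invertible on $F_1$. So $F_0$ is a retract of the module of polar parts, and $F_1$ is a topological retract of the module of Taylor series. Thus $F_0$ and the dual of $F_1$ are countably generated projective modules. Both have infinite rank at every point. Since $K$ is noetherian, they are free by [Ba, Corollary 4.5].

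(b) Lift the matrices of the frame and of its inverse, lifting zero entries to zero, and compose with $\varepsilon$. The resulting maps are continuous, and both composites are unipotent. ∎

**(2.3) Existence of charts.** Let $\mathbb A^\infty$ be the spectrum of a polynomial ring in countably many variables. Let $\hat{\mathbb A}^\infty$ be the ind-scheme of sequences of nilpotent elements, almost all zero.

**(2.3.1) Definition.** A *chart* is a patch with an isomorphism
$$\mathcal Y\simeq\hat{\mathbb A}^\infty\times\hat W_Y\times\mathbb A^\infty\quad\text{under which}\quad Z=0\times Y\times\mathbb A^\infty .$$
Here $W$ is a smooth affine scheme of finite type with étale coordinates, and $\hat W_Y$ is its completion along a closed subscheme $Y$.

We number the coordinates of the three factors, from left to right, as $x_i$, $i\in\mathbb Z$. By (2.1.1), the derivations $\partial_i$ form a frame of $T_R$. For large $r$, let $W_r$ be the product of $W$ with the affine space whose coordinates are the remaining $x_i$, $-r<i\le r$. Let $Y_r\subset W_r$ be the image of $Z$.

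An affine étale $Z$-scheme comes from an affine étale $Y_r$-scheme, which lifts to $W_r$. So a patch over a chart is a chart. Since $Z_N\subset Z_{N+1}$ is given by finitely many equations, a chart of level $N+1$ restricts to a chart of level $N$.

**(2.3.2) Proposition.** *Each $\mathcal Y_N$ is covered by charts. Given a finitely generated projective $A$-module $P\neq0$, they can be chosen so that $P_R$ has a frame.*

*Proof:* We use twice the following consequence of unique lifting. If two ind-schemes are unions of nilpotent thickenings of $Z$, then a formally étale morphism between them which is the identity on $Z$ is an isomorphism.

*Step 1: approximation.* Let $y$ be the universal loop over $K=\mathcal O(Z_N)$. We claim that for every $h$ there are a finitely generated $K_0\subset K$ and a loop $s\in Z_N(K_0)$ with $s\equiv y \bmod t^h$.

Let $f=(f_1,\dots,f_m)$ generate the ideal $\mathfrak a$ of $X$. By smoothness, there is a polynomial map $\gamma:\mathbb A^n\to\mathbb A^n$, equal to the identity on $X$, with $\gamma^*\mathfrak a\subset\mathfrak a^2$. For Laurent series $x$ with poles of order at most $N$ we get
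$$\operatorname{ord}f(\gamma x)\ge2\operatorname{ord}f(x)-c_0,\qquad \operatorname{ord}(\gamma x-x)\ge\operatorname{ord}f(x)-c_0,$$
with a constant $c_0$. Apply the iterates of $\gamma$ to a sufficiently long truncation of $y$. They converge to the required $s$, over the algebra generated by the coefficients of the truncation.

*Step 2: the exponential map.* Let $e$ be an idempotent $n\times n$ matrix over $A$ with image $T$. The map
$$X\times X\to TX,\qquad (x,x')\mapsto(x,e(x)(x'-x)),$$
is étale on an affine neighborhood $U$ of the diagonal. The inverse of its Jacobian has bounded poles along $Z_N$. So Hensel's lemma gives a constant $c>0$ with the following properties, for any point $s$ of $Z_N$ over any algebra. If $y\equiv s\bmod t^c$, then $(s,y)$ is a loop in $U$. For each $v\in s^*T$ divisible by $t^{2c}$ there is a unique loop $\exp_sv\equiv s\bmod t^c$ such that $e(s)(\exp_sv-s)=v$.

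*Step 3: a chart with extra variables.* Take $h$ large in Step 1. By (2.2.1)(a), there is an affine étale covering $H\to\operatorname{Spec}K_0$ on which $s^*T$ and $s^*P$ have frames. Let $\mathcal Y$ be the patch with core $Z=H\times_{K_0}Z_N$. Over $Z$, the idempotents defining $y^*P$ and $s^*P$ are congruent modulo a high power of $t$, hence conjugate. So $P_R$ has a frame by (2.2.1)(b).

Embed $H$ in $\mathbb A^l$, with completion $\hat H$. Extend $s$ to $\hat H$ by formal smoothness of $LX$, and extend the frame $\tau$ of $s^*T$ by (2.2.1)(b). Extend $Z\to H$ to $\pi:\mathcal Y\to\hat H$ by lifting $l$ functions. By Step 2, the morphism
$$\Theta:\mathcal Y\times\hat{\mathbb A}^l\to\mathbb A^l\times L\mathbb A^1,\qquad (y,u)\mapsto\bigl(b,\ \tau_b\,e(s_b)(y-s_b)\bigr),\quad b=\pi(y)+u,$$
is formally étale. It identifies $Z\times0$ with the scheme of pairs $(b,\tau_bv)$ such that $b\in H$, $v$ is divisible by $t^{2c}$, and $(b,\exp_{s_b}v)\in Z$.

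By continuity of $\tau$ and $\tau^{-1}$, and since $K_0$ is finitely generated, this scheme is cut out by finitely many equations in some $H\times t^{-m}k[[t]]$. It therefore has the form $0\times Y\times\mathbb A^\infty$, with $Y$ closed in a finite-dimensional coordinate space $\mathbb A^{m'}$. The initial remark gives
$$\mathcal Y\times\hat{\mathbb A}^l\simeq\hat{\mathbb A}^\infty\times\hat{\mathbb A}^{m'}_Y\times\mathbb A^\infty .$$

*Step 4: removing the extra variables.* The functions $u_1,\dots,u_l$ have independent differentials. So at any point of $Z$ some $l\times l$ minor of their Jacobian is nonzero. Enlarge $m'$ and shrink $Y$ so that this minor is taken with respect to coordinates of $\mathbb A^{m'}$ and is invertible. Replacing these $l$ coordinates by $u_1,\dots,u_l$ gives a formally étale map. Setting $u=0$, we get a formally étale map
$$\mathcal Y\to\hat{\mathbb A}^\infty\times\mathbb A^{m'-l}\times\mathbb A^\infty .$$
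Hence $Y\to\mathbb A^{m'-l}$ is unramified. After shrinking again, it factors as a closed embedding into an affine étale $\mathbb A^{m'-l}$-scheme $W$. The displayed map lifts to $\hat{\mathbb A}^\infty\times\hat W_Y\times\mathbb A^\infty$, and the lift is an isomorphism by the initial remark. ∎

## 3. $\mathcal D$-modules and their de Rham complexes

**(3.1) $\mathcal D$-modules over the loop space.** For $Y$ of finite type, let $\mathbf D(Y)$ be the abelian category of quasi-coherent right $\mathcal D$-modules, defined through embeddings into smooth schemes. For a smooth morphism $\varphi$, the exact inverse image $\varphi^\bullet$ has the right adjoint $\varphi_\flat=H^{-\dim\varphi}\varphi_+$. The derived direct image $\varphi_+$ has no cohomology in lower degrees.

Let $Z$ be the core of a chart. A *model* of $Z$ is a formally smooth morphism $p:Z\to Y'$ to an affine scheme of finite type. Such a $p$ factors uniquely through $Y_r$ for large $r$. The map $Y_r\to Y'$ is smooth, because $Z\to Y_r$ has a section.

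An object of $\mathbf D(Z)$ is a family $\mathcal N_p\in\mathbf D(Y')$, indexed by the models, with transitive isomorphisms $\varphi_\flat\mathcal N_p\simeq\mathcal N_{\varphi p}$ for smooth $\varphi$. This definition uses no coordinates. The $Y_r$ being cofinal, $\mathbf D(Z)$ is the projective limit of the $\mathbf D(Y_r)$. Equivalently, it is the ind-completion of the category of [KV1, (4.2)], which is the inductive limit of the categories of coherent modules under the $\varphi^\bullet$.

For a morphism of charts $g:Z'\to Z$ over $Z_N$ put $(g_*\mathcal N)_p=\mathcal N_{pg}$. The left adjoint $g^*$ is the usual étale inverse image. An object of $\mathbf D(Z_N)$ is a family of $\mathcal D$-modules on the charts of level $N$, compatible under the $g^*$.

By Kashiwara's theorem, $\mathbf D(Z_N)$ is the subcategory of $\mathbf D(Z_{N+1})$ of objects supported on $Z_N$. Finally, an object of $\mathbf D(LX)$ is a sequence of objects of the $\mathbf D(Z_N)$, each identified with the largest subobject of the next one supported on $Z_N$.

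**(3.2) Clifford modules.** Let $R$ be the ring of a patch or of $LX$. An $R$-module is *discrete* if each vector is killed by an open ideal. Each $f\in A$ acts on a discrete module by a field $f(z)=\sum f_{(j)}z^{-j-1}$. Discrete $\mathcal O(LX)$-modules are the same as spaces with commuting fields $f(z)$ depending on $f$ as a homomorphism of algebras.

Our modules carry no parity unless this is stated. Operators are nevertheless declared even or odd, and brackets are supercommutators.

**(3.2.1) Definition.** An *$E$-Clifford module* is a discrete $R$-module $M$ with odd $R$-linear fields $u(z)$, additive in $u\in E\oplus E^*$, such that
$$(fu)(z)=f(z)u(z),\qquad [u_{(j)},u'_{(l)}]=\langle u,u'\rangle_{(j+l)}\qquad(f\in A).$$
Here $\langle\,,\rangle$ is the hyperbolic symmetric pairing.

Letting $u\otimes\sum f_jt^j$ act by $\sum f_ju_{(j)}$, we obtain an action of $(E\oplus E^*)_R$. It is continuous on each vector and satisfies the Clifford relations for the residue pairing. Conversely, such an action gives the fields.

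On a chart, and for $E=T$, let $\iota_i$ and $\psi_i$ be the operators of $\partial_i$ and $dx_i$. Let $M^0$ be the common kernel of the $\iota_i$, $i>0$, and the $\psi_i$, $i\le0$. Each vector is killed by almost all of these, and finitely many pairs $\iota_i,\psi_i$ generate a matrix algebra. Therefore
$$M=\mathbb F\otimes_kM^0,\qquad \mathbb F=\Lambda(\iota_i,\ i\le0;\ \psi_i,\ i>0).\tag{3.2.2}$$
Thus $M\mapsto M^0$ is an equivalence with the category of discrete $R$-modules. The same holds for any $E$ such that $E_R$ has a frame. Testing on the modules $R/I$, we deduce:

**(3.2.3)** *An endomorphism of the identity functor of this category is multiplication by an element of $R$.*

Local $\mathcal O$-linear equivalences between discrete modules and $T$-Clifford modules form an $\mathcal O^\times$-gerbe. This is the *determinantal gerbe* in its spinor description, with gradings forgotten; cf. [BBE, §2] and [D, §5].

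The *degree* on a chart is the grading by the eigenvalues of
$$J=\sum_{i>0}\psi_i\iota_i-\sum_{i\le0}\iota_i\psi_i .$$
Functions, 1-forms and vector fields act with degrees $0$, $1$ and $-1$. If $J'$ comes from other coordinates, then $J-J'\in R$ by (3.2.3). So $J$ and $J'$ commute, and their difference is diagonalizable with integer eigenvalues. Hence $J-J'$ is a locally constant integer, and the degree of an $R$-linear operator, or of an operator $Q$ with $[Q,f]=df$, does not depend on coordinates.

The same $J$ acts on $(T\oplus P)$-Clifford modules, with $P$ and $P^*$ in degree zero.

**(3.2.4) Lemma.** *Let $u$ be an operator of degree $\kappa$ which supercommutes with all $\psi_i$. If $\kappa<0$, then $u=0$. Otherwise*
$$u=\sum_{i_1<\dots<i_\kappa}\psi_{i_1}\cdots\psi_{i_\kappa}u_{i_1\dots i_\kappa},$$
*with unique coefficients of degree zero which supercommute with all $\psi_i,\iota_i$. The sum is finite on each vector.*

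*Proof:* The common kernel of the $\psi_i$, $i\le-r$, is preserved by $u$ and lies in degrees $\ge-r$. So, if $\kappa<0$, then $u$ kills $\iota_{1-r}\cdots\iota_0M^0$ for every $r$. These spaces generate $M$ under the $\psi_i$, whence $u=0$.

In general $[\iota_i,u]$ satisfies the hypothesis in degree $\kappa-1$, and $\kappa u=[J,u]=\sum\psi_i[\iota_i,u]$. The claim follows by induction. ∎

**(3.3) Connections.** Let $M$ be a $(T\oplus P)$-Clifford module on $LX$, and let $Q$ be an odd $k$-linear operator such that
$$[Q,f]=df,\qquad[Q,df]=0\qquad(f\in R).\tag{3.3.1}$$
The vectors on which the $y_{a,j}$, $j<-N$, act nilpotently form a module $M_N$ on $\mathcal Y_N$. It is stable under $Q$, and $M=\bigcup M_N$.

We pull $M_N$ back to any patch and extend $Q$ by the Leibniz rule. The second identity in (3.3.1) persists, since $f\mapsto[Q,df]m$ is a continuous derivation which vanishes on $\mathcal O(LX)$.

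Two nested standard ideals differ by finitely many generators, so taking the submodule killed by one of them commutes with étale base change. Ordinary étale descent then shows that a pair $(M,Q)$ is the same as a compatible family of such pairs on the charts.

We call $Q$ a *connection* if it satisfies (3.3.1) and has degree 1 on every chart. A *de Rham module* is a $T$-Clifford module with a connection such that $Q^2=0$. By (3.2.4), the connections on a chart are exactly the operators
$$Q=\sum\psi_iD_i,\qquad\text{and then}\quad Q^2=\sum_{i<l}\psi_i\psi_l[D_i,D_l].\tag{3.3.2}$$
Here the $D_i=[\iota_i,Q]$ are operators on $M^0$ such that $[D_i,f]=\partial_if$ and each vector is killed by $D_i$ for $i\gg0$.

**(3.4) The de Rham complex.** We recall a construction from [BD2, 7.2]. Let $W'$ be smooth and affine, and let $M$ be a dg module over $\Omega^\bullet(W')$. Then $M\otimes_{\mathcal O}\mathcal D_{W'}$ is a complex of right $\mathcal D$-modules. In local coordinates its differential is $Q\otimes1+\sum dw_a\otimes\partial_{w_a}$. It has two properties.

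(i) Its derived direct image under $W'\to W''$ is $M\otimes_{\mathcal O}\mathcal D_{W''}$. Indeed, the transfer bimodule is flat over $\mathcal O(W')$.

(ii) If $M$ is the de Rham complex of a complex $C$ of left $\mathcal D$-modules, with top forms placed in degree zero, then $M\otimes\mathcal D_{W'}\to\omega_{W'}\otimes C$ is a quasi-isomorphism.

**(3.4.1) Theorem.** *There is a canonical equivalence $DR$ from $\mathbf D(LX)$ to the category of de Rham modules on $LX$.*

*Proof: Step 1: an equivalence in coordinates.* On a chart, a de Rham module is a discrete module $M^0$ with commuting operators $D_i$ as in (3.3.2). Put
$$N_r=\{m\in M^0:\ x_im=0\text{ for }i\le-r,\quad D_im=0\text{ for }i>r\}.$$
This is a left $\mathcal D$-module on $W_r$, supported on $Y_r$, and $M^0=\bigcup N_r$. Inside $N_{r+1}$ it is the common kernel of $x_{-r}$ and $D_{r+1}$. This kernel is the value of $\varphi_\flat$ for $\varphi:Y_{r+1}\to Y_r$.

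Conversely, the union of such a sequence is a module over $\bigcup\mathcal D(W_r)$. The action of the dense subring $\bigcup\mathcal O(W_r)$ of $R$ is discrete, so it extends to $R$. Thus $M\mapsto(\omega_{W_r}\otimes N_r)$ is an equivalence with $\mathbf D(Z)$. Its inverse is
$$M=\bigcup_r\ \Omega^\bullet(W_r)\otimes N_r .\tag{3.4.2}$$

*Step 2: a model fixes the degree.* For a model $p:Z\to Y'$ put $J_p=J-r+\dim(Y_r/Y')$, with $r$ large. This does not depend on coordinates. Indeed, two choices differ by a locally constant integer, which can be computed on the module $\mathbb F\otimes k(z)$ at a point $z\in Z$. There $J_p$ vanishes on the line killed by $\ker(dp_z)\subset T_zZ$ and by its annihilator in $T^*_zLX$. This line depends only on $p$. Note also that $J_{\varphi p}=J_p+\dim\varphi$.

*Step 3: removing the coordinates.* Embed $Y'$ in a smooth affine $W'$ and extend $p$ to a morphism $\mathcal Y\to W'$. Then $M$, graded by $J_p$, is a dg module over $\Omega^\bullet(W')$. The complex $K_p=M\otimes\mathcal D_{W'}$ is supported on $Y'$. Two choices of embedding and extension are both dominated by their product. By (i), the cohomology of $K_p$ is therefore canonically defined in $\mathbf D(Y')$. In the same way we get transitive isomorphisms
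$$\varphi_+K_p[-\dim\varphi]\simeq K_{\varphi p}.\tag{3.4.3}$$

Let us compute $K_p$ for $Y'=Y_r$. The complex $M$ is the de Rham complex on $W_r$ of
$$C_r=\Lambda(\iota_i,\ i\le-r;\ \psi_i,\ i>r)\otimes M^0.$$
Let $M^0_r$ be the common kernel of the $x_i$, $i\le-r$. Kashiwara's theorem gives $M^0=k[D_i,\ i\le-r]\otimes M^0_r$. The Koszul complex in which $\iota_i\mapsto D_i$ is a resolution of $k$. So $C_r$ is quasi-isomorphic to its subcomplex $\Lambda(\psi_i,\ i>r)\otimes M^0_r$. By (ii),
$$H^{<0}K_p=0,\qquad H^0K_p=\omega_{W_r}\otimes N_r .$$

By (3.4.3), the vanishing holds for every model, and the modules $\mathcal N_p=H^0K_p$ form an object of $\mathbf D(Z)$. Since $C_r$ is the de Rham complex of $C_{r+1}$ in the variables $x_{-r},x_{r+1}$, the transition isomorphisms are those of Step 1, up to sign. So $M\mapsto(\mathcal N_p)$ is an equivalence, defined without coordinates.

*Step 4: gluing.* By its formula, this equivalence takes restriction of scalars along a morphism of charts $g$ to $g_*$, compatibly with composition. Hence it also intertwines the left adjoints, which are the étale inverse images. By the same formula, it takes restriction of scalars from level $N$ to level $N+1$ to Kashiwara's embedding. The equivalences therefore glue, first over each $Z_N$ and then over $N$. ∎

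**(3.5) Twisted $\mathcal D$-modules.** A *flat gerbe* $\mathcal G$ on $LX$ is given by the following data, compatible with lowering the level:

- a covering of each $\mathcal Y_N$ by charts $\mathcal Y_a$, with closed 2-forms $B_a$;
- line bundles $\mathcal E_{ab}$ on the overlaps, with connections of curvature $B_a-B_b$;
- associative horizontal isomorphisms $\mathcal E_{ab}\otimes\mathcal E_{bc}\simeq\mathcal E_{ac}$.

Here a 2-form is a sum $\sum_{i<l}B_{il}\psi_i\psi_l$, $B_{il}\in R$, which is finite on each vector of each Clifford module. Forgetting the forms and connections leaves an $\mathcal O^\times$-gerbe, and $\mathcal G$ is called a flat connection on it.

An object of $\mathbf D(LX,\mathcal G)$ is a family of $T$-Clifford modules $M_a$ with connections such that $Q_a^2=B_a$, together with horizontal isomorphisms $M_a\simeq\mathcal E_{ab}\otimes M_b$ satisfying the cocycle condition. The levels are matched as in (3.1).

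By (3.3.2), this is the usual twisting: the relation $[D_i,D_l]=0$ becomes $[D_i,D_l]=B_{il}$. For the trivial gerbe we recover $\mathbf D(LX)$, by Theorem 3.4.1.

## 4. Modules over chiral differential operators

**(4.1) Reminder on CDO.** Let $E$ be a finitely generated projective $A$-module and $\Lambda=\Lambda_A(E^*)$. A *CDO for $E$* is an algebra of chiral differential operators on $\Lambda$ in the sense of [GMS]. We use the following properties of such a vertex superalgebra $V$.

It has a weight grading $V=\bigoplus_{w\ge0}V_w$, and a charge grading which induces the parity. We have $V_0=\Lambda$, with $E^*$ in charge 1, and an exact sequence
$$0\to\Omega^1_\Lambda\to V_1\to\operatorname{Der}\Lambda\to0 .$$
The first map sends $a\,db$ to $a_{(-1)}\partial b$. The second, the *symbol*, sends $v$ to $v_{(0)}|_\Lambda$. Further, $V_{\le1}$ generates $V$. The graded algebra of $V$, for the filtration by the number of factors from $V_1$, is the algebra of functions on the arcs of $\operatorname{Spec}\operatorname{Sym}_\Lambda\operatorname{Der}\Lambda$.

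For $E=0$ these are the ordinary CDO on $X$. The algebra $\Omega^{ch}(X)$ is a CDO for $E=T$.

A *module* is a vector space with fields satisfying the vacuum axiom and the Borcherds identity with its usual signs. No grading or translation operator is required. Mutually local fields on a space $M$ generate a vertex superalgebra, over which $M$ is a module [Li]. (When $M$ has no parity, apply this to $M\oplus M$, with odd fields exchanging the summands.)

We need the following form of the universal property of $V$.

**(4.1.1)** *Let $\tilde V\to V$ be a homomorphism. Suppose that $\tilde V$ is generated by subspaces $G_0\ni1$ and $G_1$ mapping bijectively to $V_0$ and $V_1$. Suppose that $(G_w)_{(i)}G_{w'}\subset G_{w+w'-i-1}$ whenever the last index is at most 1, where $G_{<0}=0$. Then $\tilde V\simeq V$.*

Indeed, the graded algebra of $\tilde V$ is then a quotient of the above algebra of functions, and it maps onto that of $V$.

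The charge $-1$ part of $V_1$ is $E$. Let $C\subset V$ be the subalgebra generated by $\Lambda$ and $E$. Its weight one part $C_1$ consists of the elements with symbol in $\Lambda\otimes E$. The same comparison of graded algebras shows that the relations of (3.2.1), together with those of $A$, are defining relations for $C$. Thus *$C$-modules are the same as $E$-Clifford modules on $LX$*.

**(4.2) The Dirac element.** Assume that $E=T\oplus P$. Write $\iota_\xi\in V_1$ for the element $\xi\in T$. Realize $P$ as a summand of a free module, and give it the projection $\nabla$ of the trivial connection. This defines an odd derivation $d^\nabla$ of $\Lambda=\Omega^\bullet(X)\otimes\Lambda(P^*)$. Let $C'\subset C$ be the subalgebra generated by $\Lambda$ and $P$. Then $C'_1$ consists of the elements with symbol in $\Lambda\otimes P$.

Write $\mathrm{id}_T=\sum\omega_a\otimes\xi_a$ and put $\mathsf j=\sum(\omega_a)_{(-1)}\iota_{\xi_a}$. The derivation $\mathsf j_{(0)}$ acts by $1$ on $\Omega$, by $-1$ on $T$, and by $0$ on $A$, $P$ and $P^*$. So (3.2.3) gives, for the Clifford modules on a chart with a frame of $P$,
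$$\mathsf j_{(0)}=J+h,\qquad h\in R.\tag{4.2.1}$$

The operator $\mathsf j_{(0)}$ is diagonalizable on $\Omega^1_\Lambda$ and on $\operatorname{Der}\Lambda$. Hence $V_1$ is the sum of its generalized eigenspaces. Choose a lift $q\in V_1$ of $d^\nabla$, of charge 1 and generalized eigenvalue 1. Put
$$\mathsf d=q_{(0)},\qquad\rho=\tfrac12\,\mathsf dq,\qquad\text{so that}\quad\mathsf d^2=\rho_{(0)} .$$

**(4.2.2) Lemma.** *(a) We have $\mathsf du=\nabla u$ for $u\in P\oplus P^*$, and $\mathsf dC'\subset C'$.*

*(b) The map $\mathsf d:C_1/C'_1\to V_1/C_1$ is bijective.*

*(c) The element $\rho$ lies in $C'_1$ and has eigenvalue 2. Moreover $\mathsf d\rho\in\partial V_0$.*

*(d) The element $\theta=\mathsf j_{(0)}q-q$ lies in $C_1$ and has eigenvalue 1.*

*Proof:* (a) For $u\in P^*$ this is the definition of the symbol. For $u\in P$, the difference $\mathsf du-\nabla u$ lies in $\Omega^1_\Lambda$, has charge 0 and has eigenvalue 1. So it vanishes.

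(b) On symbols this is, up to signs, the identity of $\Lambda\otimes T$.

(c) The symbol of $\rho$ is the curvature of $\nabla$. The last assertion is the identity $[q,[q,q]]=0$ in the Lie superalgebra $V/\partial V$.

(d) The symbol of $\theta$ is zero. ∎

**(4.3) Reconstruction of a module from its fermions.**

**(4.3.1) Theorem.** *The functor $M\mapsto(M|_C,\ q_{(0)})$ identifies $V$-modules with $E$-Clifford modules on $LX$ carrying a connection $Q$ such that*
$$[Q,u(z)]=(\nabla u)(z)\qquad(u\in P\oplus P^*),\tag{4.3.2}$$
$$Q^2=\rho_{(0)} .\tag{4.3.3}$$

*Proof:* The modes $f_{(j)}$, $f\in A$, generate a dense subring of $\mathcal O(LX)$, and $d(f_{(j)})=(df)_{(j)}$. Hence (3.3.1) and (4.3.2) together are equivalent to
$$[Q,c(z)]=(\mathsf dc)(z)\qquad(c\in C').\tag{4.3.4}$$

*Step 1: a $V$-module gives a connection.* The operator $Q=q_{(0)}$ satisfies (4.3.3) and (4.3.4). We must show that it has degree 1. We have $[\mathsf j_{(0)},Q]=Q+\theta_{(0)}$ on $M$. This identity persists on each chart, since the difference of its two sides commutes with the functions there. By (4.2.1) it reads
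$$[J,Q]-Q=\theta_{(0)}+dh .$$
The right side has degree 1. The component of degree $\kappa$ of the left side is $(\kappa-1)Q_\kappa$. So $Q_\kappa=0$ for $\kappa\ne1$.

*Step 2: the bosonic fields.* Conversely, let $(M,Q)$ be given. Put $\ell_\xi=\mathsf d\iota_\xi\in V_1$ and $L_\xi(z)=[Q,\iota_\xi(z)]$. By charge and symbol, $(\ell_\xi)_{(0)}\iota_\eta=\iota_{[\xi,\eta]}$, and the higher products vanish. We claim that the fields obey the same relation, that is,
$$\Delta:=[L_{\xi,(j)},\iota_{\eta,(l)}]-\iota_{[\xi,\eta],(j+l)}=0.\tag{4.3.5}$$

For $b\in\Lambda$, the Jacobi identity and (4.3.4) give $[L_{\xi,(j)},b_{(m)}]=((\ell_\xi)_{(0)}b)_{(j+m)}$. Applying the Jacobi identity once more, we see that $\Delta$ supercommutes with all $b_{(m)}$. On a chart, $\Delta$ is therefore an $R$-linear operator of degree $-1$ which anticommutes with all 1-forms. It vanishes by (3.2.4), and (4.3.5) follows.

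By (4.3.4), $L_\xi(z)$ is local with the fields of $C'$. By (4.3.5) it is local with all fields of $C$. Apply $[Q,-]$ to (4.3.5) and use (4.3.3). This shows that $L_\xi$ and $L_\eta$ are local with each other. So these fields generate a vertex superalgebra $\mathcal F$, with the derivation $[Q,-]$.

*Step 3: the remaining relations.* Identify $C$ with its graph in $V\times\mathcal F$. Let $\tilde{\mathsf d}=(\mathsf d,[Q,-])$. Then $\tilde{\mathsf d}C'\subset C'$ and $\tilde{\mathsf d}^2=\rho_{(0)}$. Put
$$G_0=C_0,\qquad G_1=C_1+\tilde{\mathsf d}C_1 .$$
These spaces are stable under $\tilde{\mathsf d}$. By (4.2.2)(b), they map bijectively to $V_0$ and $V_1$. We check the product condition of (4.1.1), using skew-symmetry to exchange the factors.

For $a\in G_0$, $c\in C_1$ and $i\ge-1$, the identity
$$\pm\,a_{(i)}\tilde{\mathsf d}c=\tilde{\mathsf d}(a_{(i)}c)-(\tilde{\mathsf d}a)_{(i)}c\tag{4.3.6}$$
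shows that $(G_0)_{(i)}G_1\subset G_{-i}$.

Call a pair $u,v\in G_1$ good if $u_{(i)}v\in G_{1-i}$ for all $i\ge0$. Since
$$u_{(i)}(a_{(-1)}v)=(u_{(0)}a)_{(i-1)}v\pm a_{(-1)}u_{(i)}v,$$
a good pair stays good when either member is multiplied by $a\in G_0$. Pairs in $C_1$ are good. The pair $(a,\tilde{\mathsf d}\iota_\xi)$ is good for $a\in C'_1$, by the identity (4.3.6), and for $a=\iota_\eta$, by (4.3.5). Now $C_1$ is spanned by $C_1'$ and the multiples of the $\iota_\eta$, while $G_1$ is spanned by $C_1$ and the multiples of the $\tilde{\mathsf d}\iota_\xi$. Hence all pairs in $G_1\times C_1$ are good. Applying (4.3.6) with $a\in G_1$, we conclude that all pairs are good.

By (4.1.1), the subalgebra generated by $G_0$ and $G_1$ is the graph of a homomorphism $V\to\mathcal F$. So $M$ is a $V$-module, and $[Q,v(z)]=(\mathsf dv)(z)$ for all $v\in V$.

*Step 4: the constructions are inverse.* The operator $Q-q_{(0)}$ supercommutes with all modes. On a chart it therefore supercommutes with the Clifford action, and so commutes with $J$. It has degree 1 by Step 1, so it is zero.

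Finally, $C$ and $\mathsf dC$ generate $V$. So a $V$-module is determined by its $C$-action and by $q_{(0)}$, and a map commuting with these is a map of $V$-modules. ∎

## 5. Identification of the module categories

**(5.1) The chiral de Rham complex.** Let $\delta\in\mathbf D(LX)$ be the module supported on $Z_0$ which is pulled back from $\omega_X$.

**(5.1.1) Theorem.** *Let $X$ be a smooth affine variety. The functor $DR$ is a canonical equivalence from $\mathbf D(LX)$ to the category of all $\Omega^{ch}(X)$-modules. It extends the de Rham functor of [KV1, (5.4)] and takes $\delta$ to the vacuum module.*

*Proof:* Here $P=0$. In étale coordinates on $X$, the chiral differential is the zero mode of an element $q^{loc}$ of weight 1 and charge 1, with symbol $d$ and with $q^{loc}_{(0)}q^{loc}=0$. A change of coordinates adds to $q^{loc}$ an element of $\partial\Omega$ [MSV, Theorem 4.2].

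Since $H^1(X,\Omega^1_X)=0$, there is a global $q$ which locally has the form $q^{loc}+\partial\omega$. It is unique modulo $\partial\Omega$, so $q_{(0)}$ is canonical on every module. Locally $2\rho=\partial(d\omega)$. The forms $d\omega$ glue, because $\partial$ is injective on 2-forms. Hence $\rho_{(0)}=0$ on every $C$-module.

Theorem 4.3.1 now identifies $\Omega^{ch}(X)$-modules with de Rham modules, and Theorem 3.4.1 identifies the latter with $\mathbf D(LX)$.

If $U\subset X$ is an affine open set with étale coordinates, their Laurent coefficients make $\mathcal LU$ a chart [KV1, (2.6.1)]. In this chart, (3.4.2) is the inductive limit defining the complex of [KV1].

Let $\mathcal N$ correspond to the vacuum module, and let $p$ be the model $Z_0\to X$. The inclusion $\Omega^\bullet(X)\subset\Omega^{ch}(X)$ gives a map $\omega_X\to\mathcal N_p$, hence a map $\delta\to\mathcal N$. On $\mathcal LU$, the space $M^0$ of the vacuum module is the polynomial ring over the functions on arcs in the $D_i$ dual to the polar coefficients. This is the space $M^0$ of $\delta$, so the map is an isomorphism. ∎

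**(5.2) Gradings and formal loops.** The operators $J+m$, $m\in\mathbb Z$, form a $\mathbb Z$-torsor $\mathrm{Dim}$ over $LX$. It is the dimension torsor of [D].

**(5.2.1) Corollary.** *The $\Omega^{ch}(X)$-modules graded by charge are the $\mathcal D$-modules on the total space of $\mathrm{Dim}$. The supermodules are the $\mathcal D$-modules on the double covering $\mathrm{Dim}/2\mathbb Z$.*

*Proof:* On a chart, charge minus $J$ is a grading by de Rham submodules, and every such grading arises in this way. Replacing $J$ by $J+1$ shifts its indices by one. The same holds modulo 2. ∎

**(5.2.2) Corollary.** *Let $X$ be any smooth variety, not necessarily affine. Then $DR$ identifies $\mathcal D$-modules on $\mathcal LX$ with the sheaves $\mathcal M$ of $\Omega^{ch}_X$-modules having the following property. For each affine open $U$ and each $f\in\mathcal O(U)$, the operators $f_{(j)}$, $j\ge0$, are locally nilpotent on $\mathcal M(U)$, and $\mathcal M(U_f)=\mathcal M(U)[f_{(-1)}^{-1}]$.*

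*Proof:* The first condition says that $\mathcal M(U)$ is supported on the arcs of $U$. The ind-scheme $\mathcal L(U_f)$ is the open part of $\mathcal LU$ where $f_{(-1)}$ is invertible. So the second condition says that $\mathcal M(U_f)$ is the restriction of $\mathcal M(U)$ to this part. The equivalences of Theorem 5.1.1 commute with these restrictions by Step 4 of (3.4.1), and therefore glue. ∎

**(5.3) Arbitrary chiral differential operators.** Let $X$ be affine again.

**(5.3.1) Theorem.** *Let $V$ be a CDO for any vector bundle $E$ on $X$. There are a flat gerbe $\mathcal G$ on $LX$ and an equivalence*
$$V\text{-}\mathrm{mod}\simeq\mathbf D(LX,\mathcal G).$$
*If $E=0$, then $\mathcal G$ is a flat connection on the determinantal gerbe. In this case, on each chart, the $\mathcal O$-module underlying a $V$-module differs by a fixed line bundle from the module $M^0_a$ underlying the twisted $\mathcal D$-module.*

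*Proof: Step 1: adding free fermions.* Tensor $V$ with the $bc$-system of rank $n$. By the argument for (3.2.2), this does not change the category of modules. It replaces $E$ by $E\oplus A^n$, which contains $T$ as a summand. So we may assume that $E=T\oplus P$ and apply Theorem 4.3.1.

It remains to remove the fermions of $P$. We do this by the lifting gerbe construction, cf. [Br]. If $P=0$, take $S=R$ in what follows.

*Step 2: a connection on spinors.* Take a chart with a frame $(\nu_l)$ of $P_R$, and let $(\nu^*_l)$ be the dual frame. Let $S=\varprojlim\,(\mathbb F\otimes R/I)$ be the Fock module for these generators. The connection $\nabla$ induces operators $\nabla_\xi$ on $(P\oplus P^*)_R$, for $\xi\in T_R$. Put
$$\alpha_{ml}(\xi)=\operatorname{Res}\langle\nu^*_m,\nabla_\xi\nu_l\rangle,\qquad \nabla^S_\xi=\xi+\sum_{m,l}\alpha_{ml}(\xi):\!\nu_m\nu^*_l\!:\,.$$

Let us check convergence. On a given vector of $\mathbb F\otimes R/I$, only terms with $m\le r$ and $l\ge-r$ can act nontrivially, for some $r$. Modulo $I$, these $\nu^*_m$ have poles of bounded order, and they tend to zero as $m\to-\infty$. So these $\alpha_{ml}(\xi)$ involve only the derivatives of the Laurent coefficients of the $\nu_l$, $l\ge-r$, below a fixed order. Almost all of these coefficients lie in any given open ideal. Hence the sum is finite on the vector and, by (2.1.1), continuous in $\xi$.

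By construction, $[\nabla^S_\xi,u]=\nabla_\xi u$ for $u\in(P\oplus P^*)_R$.

Every $E$-Clifford module on the chart has the form $M=S\otimes_RM'$, for a unique $T$-Clifford module $M'$. Here $u\in(P\oplus P^*)_R$ acts by $u\otimes(-1)^J$. For a connection $Q=\sum\psi_iD_i$ on $M$, take the bracket of (4.3.2) with $\iota_i$. This shows that (4.3.2) is equivalent to $[D_i,u]=\nabla_{\partial_i}u$ for the modes $u$. By the Leibniz rule and continuity, the same then holds for all $u\in(P\oplus P^*)_R$. Thus (4.3.2) means that
$$D_i=\nabla^S_{\partial_i}\otimes1+1\otimes D'_i\tag{5.3.2}$$
for a connection $Q'=\sum\psi_iD'_i$ on $M'$. Condition (4.3.3) becomes $Q'^2=B$, where
$$B=\rho_{(0)}-\sum_{i<l}\psi_i\psi_l\,[\nabla^S_{\partial_i},\nabla^S_{\partial_l}].\tag{5.3.3}$$

*Step 3: $B$ is a closed 2-form.* First let $M'$ be a de Rham module, and define $Q$ by (5.3.2). Then $B=\rho_{(0)}-Q^2$ on $M$. By (4.3.4) and the identity $\mathsf d^2=\rho_{(0)}$, this operator commutes with the modes of $C'$. By (4.2.2)(c), it commutes with $Q$.

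These modules suffice to test all Clifford modules. Indeed, there are arbitrarily small open ideals $I$ such that $R/I=(\mathcal O(W_r)/I_r)[x_i,\ i>r]$ for an ideal $I_r$. The $\mathcal D(W_r)$-module induced from $\mathcal O(W_r)/I_r$ gives a de Rham module containing $\mathbb F\otimes R/I$. Every $T$-Clifford module is a sum of quotients of the modules $\mathbb F\otimes R/I$.

So (5.3.3) converges on all $E$-Clifford modules. It defines a functorial $R$-linear operator of degree 2, which commutes with the 1-forms and with $(P\oplus P^*)_R$. By (3.2.4) and (3.2.3) it is a 2-form. The equation $[Q,B]=0$ on the test modules says that $dB=0$.

*Step 4: gluing.* Let $a$ run over the charts with a frame of $P$. They cover each $\mathcal Y_N$, by (2.3.2). On an overlap, let $\mathcal E_{ab}$ consist of the continuous $R$-linear maps $s:S_a\to S_b$ such that
$$su=(-1)^{J_a-J_b}us\qquad(u\in(P\oplus P^*)_R).$$
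By (3.2.2) for $P$, evaluation gives $S_a\otimes\mathcal E_{ab}\simeq S_b$. Exchanging $a$ and $b$ shows that $\mathcal E_{ab}$ is a line bundle.

The formula $s\mapsto\nabla_\xi^{S_b}s-s\nabla_\xi^{S_a}$ defines a connection on $\mathcal E_{ab}$. Its curvature is $B_a-B_b$ by (5.3.3), since $\rho_{(0)}$ is globally defined. Composition of maps is associative and horizontal, and all these constructions commute with lowering the level. We obtain a flat gerbe $\mathcal G$.

The identifications $S_a\otimes M_a=M=S_b\otimes M_b$ amount to isomorphisms $M_a\simeq\mathcal E_{ab}\otimes M_b$. By (5.3.2), the local operators $Q$ agree exactly when these isomorphisms are horizontal. Together with descent and Theorem 4.3.1, this gives the equivalence.

Finally, suppose that the original bundle was zero. After Step 1 the bundle $E$ is free, so $E$-Clifford modules are globally equivalent to discrete $\mathcal O$-modules. The functors $M\mapsto M_a$ are then local objects of the determinantal gerbe, and they differ by the line bundles $\mathcal E_{ab}$. Hence $\mathcal G$ is a flat connection on that gerbe. Each functor $M\mapsto M_a$ also differs by a line bundle from the object given by (3.2.2), which proves the last assertion. ∎

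**(5.3.4) Example.** Suppose that $T$ is free and $E=0$. In Step 1 we can add just $\dim X$ pairs of fermions, so that $P=0$. The twist is then the single closed 2-form $\rho_{(0)}$ on $LX$. This case includes algebraic groups, the setting of [AG].
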